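\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{Prandtl's Dissipation Law for Steady Navier--Stokes Flows\\
with Separation and Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider steady planar Navier--Stokes flows of viscosity $\epsilon$ that enter
a duct with a boundary layer of Prandtl thickness and then run along a wall of
arbitrary shape, with the no-slip or the Navier condition. We prove that if the
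velocity and the stress stay bounded, then the energy dissipation is bounded above
and below by constant multiples of $\sqrt\epsilon$. No asymptotic expansion is
assumed, and the flow may separate and contain any number of eddies. The constants
do not depend on the shape of the wall or on the friction coefficient. The proof
shows that the incoming layer crosses the whole duct as a shear layer of definite
strength, with nonnegative vorticity on its outer side. This also yields a
separation criterion of Stratford type for the full Navier--Stokes equations.
In particular, if the wall has a convex corner, no bounded family of solutions
converges to the potential flow, even weakly.
\end{abstract}

\section{Introduction}

We are concerned with the steady incompressible Navier--Stokes equations at small
viscosity $\epsilon>0$,
\begin{equation}\label{NS}
\bu\cdot\nabla\bu+\nabla p=\epsilon\Delta\bu,\qquad \nabla\cdot\bu=0
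\qquad\text{in }\Omega\subset\mathbb R^2 .
\end{equation}
We write $\nabla^\perp=(\partial_y,-\partial_x)$, $\bu=(u,v)=\nabla^\perp\psi$ and
$\omega=\Delta\psi=\partial_yu-\partial_xv$. With this sign, the vorticity of an
attached layer above the $x$-axis, flowing to the right, is positive.

The duct $\Omega$ is a bounded, simply connected Lipschitz domain with piecewise
smooth boundary. It contains a rectangle $R=(0,d)\times(0,1)$ whose left, lower and
upper sides lie on $\partial\Omega$. Put $A=(0,0)$ and $E=(0,1)$. Traversed
counterclockwise, $\partial\Omega$ consists of
\begin{itemize}
\item a wall $W$ from $A$ to a point $B$, containing the lower side of $R$;
\item an arc $\Gamma_o$ of length $L$ from $B$ to $E$, containing the upper side of $R$;
\item the inlet $\Gamma_i=\{0\}\times[0,1]$.
\end{itemize}
Outside $R$ the wall may have bumps, cavities and corners, and it may depend on
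$\epsilon$.

Let $\vec n$ be the outer normal, $\vec\tau$ the counterclockwise tangent, and
$u_\tau=\bu\cdot\vec\tau$. On $W$ we impose either $\bu=0$ or the Navier condition
\begin{equation}\label{Nav}
\bu\cdot\vec n=0,\qquad (D(\bu)\vec n+\alpha\bu)\cdot\vec\tau=0,
\end{equation}
where $D(\bu)$ is the symmetric gradient. The friction $\alpha$ may depend on the
position and on $\epsilon$. We assume $\alpha\ge\kappa$, where the curvature
$\kappa$ is positive where $\Omega$ is convex. Since \eqref{Nav} gives
$\omega=2(\alpha-\kappa)u_\tau$, in both cases we have
\begin{equation}\label{wall}
\psi=0,\qquad \omega u_\tau\ge0\qquad\text{on }W .
\end{equation}
Nothing else about the wall will be used. The fluid enters with a Prandtl layer:
\begin{equation}\label{inlet}
u=U(y/\sqrt\epsilon),\qquad
\omega=\omega_b(y):=\epsilon^{-1/2}U'(y/\sqrt\epsilon)\qquad\text{on }\Gamma_i .
\end{equation}
Here $U$ is a fixed smooth nondecreasing profile with $U=1$ on $[1,\infty)$,
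$0\le U(0)<1$ and $U(0)+U'(0)>0$. The rest of the boundary consists of free-slip
walls and outlets:
\begin{equation}\label{outlet}
\omega=0,\qquad \bu\cdot\vec n\ge0\quad\text{on }\Gamma_o,\qquad
\bu\cdot\vec n=0\quad\text{on the upper side of }R .
\end{equation}
The outflow $\bu\cdot\vec n$ may be prescribed in any way compatible with the inflow.

We count $A,B,E$ among the corners of $\Omega$. By a \emph{solution} we mean a
solution of \eqref{NS} and \eqref{wall}--\eqref{outlet} that is smooth up to the
boundary away from the corners and has
$\bu,\omega,p\in C(\overline\Omega)\cap H^1(\Omega)$. Its \emph{dissipation} and its
\emph{size} are
\begin{equation}\label{DM}
\cD=\epsilon\int_\Omega\omega^2+\epsilon\int_W\omega u_\tau\dd s,\qquad
M=1+\sup_\Omega\big(|\bu|^2+|p|+\epsilon|\omega|\big).
\end{equation}
For a no-slip wall, $\cD$ equals $\epsilon\|\nabla\bu\|_{L^2}^2$ up to a boundary
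integral over $\Gamma_i\cup\Gamma_o$. A bound on $M$ allows vorticity of order
$1/\epsilon$ anywhere in the duct, and the energy identity by itself gives only
$\cD\le CM$. Prandtl's theory \cite{Pr} predicts $\cD\sim\sqrt\epsilon$.

For time-dependent flows with a fixed friction coefficient, the boundary layers are
weak and the small viscosity limit in smooth domains is well understood; see Iftimie
and Sueur \cite{IS} and Masmoudi and Rousset \cite{MR}. Recently Guo and Wang
\cite{GW} treated the quarter plane, and showed that two weak layers meet in a
nonlinear corner layer of width $\sqrt\epsilon$. Layers of amplitude one appear when
$\alpha\gtrsim\epsilon^{-1/2}$ \cite{WWX} and under the no-slip condition. For steady
flows, Prandtl's expansion of such layers has been justified in several settings, by
Guo and Nguyen \cite{GN}, G\'erard-Varet and Maekawa \cite{GM}, Guo and Iyer
\cite{GI}, and Iyer and Masmoudi \cite{IM}, among others. These works construct
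solutions close to an attached layer. Separation has been analyzed for the Prandtl
equation by Dalibard and Masmoudi \cite{DM}, Shen, Wang and Zhang \cite{SWZ}, and
Duong, Ghoul, Iyer and Maekawa \cite{DGIM}. The known dissipation bounds that hold
without regard to the structure of the flow, such as those of Doering and Constantin
\cite{DC} and Kumar and Garaud \cite{KG}, are of order one. The time-dependent
simulations of Campolina and Bec \cite{CB} suggest that the scaling $\sqrt\epsilon$
can survive detachment. We know of no published proof of this scaling for steady
flows that are allowed to separate.

Our purpose is to derive Prandtl's scaling directly from \eqref{NS}, and to find out
what becomes of a strong layer that runs into a corner. Introduce the total head and
its deficit,
\[
H=p+\tfrac12|\bu|^2,\qquad h=H(E)-H .
\]

\begin{theorem}\label{thm1}
There are $C,\epsilon_0>0$, depending only on $U,d,L$, such that every solution with
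$\epsilon<\epsilon_0$ and $M\le\epsilon^{-1/80}$ satisfies
\[
\cD\le CM^{5/2}\sqrt\epsilon .
\]
Moreover, for each $M_0$ there are $c_0,\epsilon_1>0$, depending only on
$U,d,L,M_0$, such that every solution with $\epsilon<\epsilon_1$ and $M\le M_0$
satisfies
\[
\cD\ge c_0\sqrt\epsilon .
\]
\end{theorem}

Both bounds rest on the fact that the incoming layer cannot be destroyed.

\begin{theorem}\label{thm2}
There is $c>0$, depending only on $U,d,L$, with the following property. For every
solution with $\epsilon<\epsilon_0$ and $M\le\epsilon^{-1/80}$, there are a level
$\lambda\ge cM^{-3/2}$ and a simple arc in $\{h=\lambda\}$ joining
$\{0\}\times(0,\sqrt\epsilon)$ to $\Gamma_o$. The vorticity is nonnegative in the
whole part of $\Omega$ cut off by this arc on the side of $E$.
\end{theorem}

Stratford \cite{St} estimated, within boundary layer theory, how far an outer flow
can decelerate before the layer separates. The next theorem is a criterion of this
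kind for the Navier--Stokes equations.

\begin{theorem}\label{thm3}
Fix $\Omega$. Let $\bu^\epsilon$ be solutions with $M\le M_0$, along a sequence
$\epsilon\to0$, that converge weakly in $L^2(\Omega)$ to an irrotational field
$\bu^E$. Then
\[
|\bu^E|\ge cM_0^{-3/4}\qquad\text{at every smooth point of }W,
\]
where $c>0$ depends only on $U,d,L$. In particular, if $W$ has a corner of interior
angle less than $\pi$, no such sequence exists.
\end{theorem}

\begin{remark}
The last statement applies to a rectangle whose lower and right sides form the wall.
Thus a strong steady layer does not turn a right angle by means of a corner layer,
in contrast with the weak unsteady layers of \cite{GW}. Since $c$ does not depend on
$W$, for given $M_0$ the obstruction remains when the corner is rounded on a small
enough scale, although the potential flow then has no stagnation point there.
\end{remark}

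\begin{remark}
Combining Theorem \ref{thm1} with the trivial bound $\cD\le CM$, we get
$\cD\le CM^{41}\sqrt\epsilon$ for \emph{every} solution with $\epsilon<\epsilon_0$.
Hence the dissipation can exceed Prandtl's order by a power of $1/\epsilon$ only if
the velocity or the stress grows like a power of $1/\epsilon$.
\end{remark}

\begin{remark}
These results are a priori estimates. We do not prove that $M$ stays bounded, and we
do not discuss existence or the compatibility of the data at the corners. The
incoming layer is essential to the proof, and so is steadiness.
\end{remark}

The use of the total head in planar steady flow goes back to Gilbarg and Weinberger
\cite{GiW}. The maximum principle for $H-\omega\psi$ is due to Amick \cite{Am}, who
also used the monotonicity of $H$ along the nodal lines of $\omega$. Level curves of
$H$ are central to the work of Korobkov, Pileckas and Russo \cite{KPR}. What we add
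is a rule for the sign of $\omega$ along these curves (Lemma \ref{lem-sign}), and a
dichotomy for the flux of head deficit at the outlet (Lemmas \ref{lem-wall} and
\ref{lem-key}).

Section 2 explains the formal mechanism and collects the basic identities. Section 3
studies the level curves of the head. Theorems \ref{thm1} and \ref{thm2} are proved
in Section 4, and Theorem \ref{thm3} in Section 5. The Appendix determines the head
on the inlet.

\section{Formal analysis and basic identities}

\noindent\textbf{\underline{(1) The formal mechanism}}

This paragraph is motivation only. In an attached layer, Prandtl's equation in von
Mises variables reads $\partial_xh=\epsilon u\,\partial_\psi^2h$. The deficit
therefore spreads over a range of $\psi$ of order $(\epsilon\int u\dd x)^{1/2}$. The
dissipation is the gain in the flux $\int h\dd\psi$, so it is $O(\sqrt\epsilon)$.
After separation, streamlines may be very long, and the circulation that replaces
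$\int u\dd x$ is not known to be bounded. However, in a region where $\omega\ge0$,
Stokes' theorem bounds the circulation along an inner curve by that along the outer
boundary. We shall find such a region, and show that the deficit cannot spread far
through it.

\medskip
\noindent\textbf{\underline{(2) Identities for the total head}}

From now on $\epsilon$ is small and $M\le\epsilon^{-1/80}$. Unless stated otherwise,
$C$ and $c$ depend only on $U,d,L$. Note that $|H|\le M$ and $|h|\le2M$, and that
$\psi$ is nondecreasing along $\Gamma_o$, from $0$ to $\psi(E)\le1$.

The momentum equation is equivalent to
\begin{equation}\label{gradH}
\nabla H=\omega\nabla\psi+\epsilon\nabla^\perp\omega .
\end{equation}
It follows that
\begin{equation}\label{ids}
\bu\cdot\nabla\omega=\epsilon\Delta\omega,\qquad
\bu\cdot\nabla H=\epsilon\nabla\psi\cdot\nabla\omega,\qquad
\nabla\psi\cdot\nabla H=\omega|\bu|^2-\epsilon\,\bu\cdot\nabla\omega .
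\end{equation}
On an oriented curve with unit tangent $\vec\tau$ and left unit normal $N$, we have
$u_\tau=\partial_N\psi$, and \eqref{gradH} becomes
\begin{equation}\label{curve}
\partial_\tau H=\omega\,\partial_\tau\psi+\epsilon\,\partial_N\omega,\qquad
\partial_NH=\omega u_\tau-\epsilon\,\partial_\tau\omega .
\end{equation}
By \eqref{ids}, $\nabla\cdot(h\bu+\epsilon\omega\nabla\psi)=\epsilon\omega^2$. Hence,
for a piecewise smooth subdomain $V$ with counterclockwise boundary,
\begin{equation}\label{energy}
\oint_{\partial V}\big(h\dd\psi-\epsilon\omega u_\tau\dd s\big)
=\epsilon\int_V\omega^2 .
\end{equation}
Here and below, integrations by parts near a corner are justified by removing small
discs. The contributions of their boundaries tend to zero along a sequence of radii,
because $\bu,\omega,H\in C(\overline\Omega)\cap H^1(\Omega)$. Taking $V=\Omega$ gives
\begin{equation}\label{DP}
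\cD=P-P_0,\qquad P=\int_{\Gamma_o}h\dd\psi,\qquad
P_0=\int_0^1(hu-\epsilon\omega v)(0,y)\dd y .
\end{equation}

\medskip
\noindent\textbf{\underline{(3) Two preliminary estimates}}

\begin{lemma}[Amick's maximum principle]\label{lem-amick}
We have $|\omega\psi|\le CM$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma=H-\omega\psi$. By \eqref{gradH},
$\nabla\gamma=\epsilon\nabla^\perp\omega-\psi\nabla\omega$. Thus
\[
|\nabla\gamma|^2=(\epsilon^2+\psi^2)|\nabla\omega|^2,\qquad
\Delta\gamma=-(\nabla\psi+\epsilon^{-1}\psi\bu)\cdot\nabla\omega .
\]
So $\Delta\gamma=b\cdot\nabla\gamma$ with a bounded field $b$, and $\gamma$ attains
its extrema on $\partial\Omega$. Now $\omega\psi$ vanishes on $W\cup\Gamma_o$ and is
bounded by $C$ on $\Gamma_i$. Hence $|\gamma|\le M+C$, and
$|\omega\psi|\le|H|+|\gamma|\le CM$.
\end{proof}

The head on the inlet is not prescribed, but it is close to what the profile $U$
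suggests. Put
\[
\eta=\epsilon^{1/40},\qquad e_0=\frac12\int_0^1U(1-U^2)\dd Y>0 .
\]

\begin{lemma}\label{lem-inlet}
We have $|h(0,y)|\le C\eta^{-2}\sqrt\epsilon$ for $\sqrt\epsilon\le y\le1$, and
$|P_0-e_0\sqrt\epsilon|\le C\eta^{1/2}\sqrt\epsilon$. In particular,
\begin{equation}\label{P0}
P_0-\epsilon M\ge\tfrac12e_0\sqrt\epsilon .
\end{equation}
\end{lemma}

The proof is given in the Appendix.

\section{Level curves of the total head}

\subsection{The sign of the vorticity}

Let $T=\max_{\Gamma_o}h$. For $0<\lambda\le T$, let $X_\lambda$ be the first point
where $h=\lambda$ as one moves along $\Gamma_o$ from $E$ toward $B$. For $\lambda>T$,
put $X_\lambda=B$. Define the truncated flux
\begin{equation}\label{m}
m(\lambda)=\lambda\,\psi(X_\lambda)+\int_{X_\lambda}^Eh\dd\psi ,
\end{equation}
where the integral is taken along $\Gamma_o$. Then $m(\lambda)\le\lambda$, and
$m(\lambda)=P$ for $\lambda>T$.

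Call $\lambda>0$ \emph{regular} if it is not the value of $h$ at a corner, and is a
regular value both of $h$ and of its restriction to each smooth boundary arc. By
Sard's theorem, almost every $\lambda>0$ is regular. The value $T$ is not.

For regular $\lambda<T$, the component $S_\lambda$ of $\{h=\lambda\}$ containing
$X_\lambda$ is a smooth simple arc. It meets $\partial\Omega$ only at its two
endpoints, and does so transversally. Orient it so that the larger values of $H$ lie
on its left. At $X_\lambda$ the head increases in the counterclockwise direction of
$\partial\Omega$, so $X_\lambda$ is the terminal point of $S_\lambda$. Denote the
initial point by $Y_\lambda$.

\begin{lemma}\label{lem-sign}
We have $\omega>0$ on $S_\lambda\setminus\{X_\lambda\}$. Consequently $Y_\lambda$
lies either on $W$ or on $\{0\}\times(0,\sqrt\epsilon)$.
\end{lemma}

\begin{proof}
On $S_\lambda$ we have $\partial_NH=|\nabla H|$, so \eqref{curve} gives
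\begin{equation}\label{sign}
\omega u_\tau-\epsilon\,\partial_\tau\omega=|\nabla H|>0 .
\end{equation}
Therefore $\omega\exp(-\epsilon^{-1}\int_0^su_\tau)$ is strictly decreasing in the
arclength $s$. It vanishes at the terminal point, so it is positive before that
point. For the last assertion, recall that $\omega=0$ on $\Gamma_o$ and on
$\{0\}\times[\sqrt\epsilon,1]$.
\end{proof}

\begin{defn}
A regular level $\lambda$ is \emph{transmitted} if $\lambda<T$ and
$Y_\lambda\in\Gamma_i$.
\end{defn}

\subsection{Levels that are not transmitted}

If a level is not transmitted, the outlet must carry essentially all of the incoming
deficit below that level.

\begin{lemma}\label{lem-wall}
If $\lambda$ is regular and not transmitted, then
$m(\lambda)\ge\frac12e_0\sqrt\epsilon$.
\end{lemma}

\begin{proof}
If $\lambda>T$, then $m(\lambda)=P\ge P_0$ by \eqref{DP}. Otherwise
$Y_\lambda\in W$. Let $V$ be the part of $\Omega$ on the left of $S_\lambda$. Its
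boundary consists of the wall from $A$ to $Y_\lambda$, the arc $S_\lambda$, the part
of $\Gamma_o$ from $X_\lambda$ to $E$, and the inlet. In \eqref{energy}, the wall
contributes a nonpositive term, by \eqref{wall}. Since $h=\lambda$ on $S_\lambda$ and
$\psi(Y_\lambda)=0$, we obtain
\[
m(\lambda)-\epsilon\int_{S_\lambda}\omega u_\tau\dd s-P_0\ge0 .
\]
By \eqref{sign},
\[
\epsilon\int_{S_\lambda}\omega u_\tau\dd s
\ge\epsilon^2\big(\omega(X_\lambda)-\omega(Y_\lambda)\big)\ge-\epsilon M .
\]
In both cases the conclusion follows from \eqref{P0}.
\end{proof}

\subsection{Transmitted levels}

In this subsection $\lambda$ is transmitted, so that $\lambda\le2M$. Let $\cR$ be the
part of $\Omega$ on the left of $S_\lambda$. Its boundary consists of $S_\lambda$,
the part of $\Gamma_o$ from $X_\lambda$ to $E$, and the part of the inlet from $E$ to
$Y_\lambda$. It does not meet the wall. Put
\[
\cB=\cR\cap\{\lambda/2<h<\lambda\}.
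\]

\begin{lemma}\label{lem-R}
\begin{enumerate}
\item[(1)] We have $\omega\ge0$ in $\cR$. Moreover, $H$ is nondecreasing along the
boundary arc that runs from $X_\lambda$ through $E$ to $(0,\sqrt\epsilon)$.
\item[(2)] For all $\lambda'\ge\lambda$, we have
$m(\lambda')\le(2\lambda'/\lambda)\,m(\lambda/2)$.
\item[(3)] We have
\begin{equation}\label{band}
\epsilon\int_\cB|\nabla H|^2\le CM\lambda,\qquad
\int_\cB|\nabla H|^2\le M\int_\Omega\omega^2+C\lambda\sqrt\epsilon .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem-sign}, $\omega\ge0$ on $\partial\cR$. The maximum principle
gives $\omega\ge0$ in $\cR$. On the stated arc $\omega=0$ and $N$ points into $\cR$,
so \eqref{curve} gives $\partial_\tau H=\epsilon\partial_N\omega\ge0$.

(2) Write $X=X_{\lambda/2}$. By (1), $h\ge0$ between $X$ and $E$. Between
$X_{\lambda'}$ and $X$ we have $h\le\lambda'$. Hence
\[
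m(\lambda')\le\lambda'\psi(X)+\int_X^Eh\dd\psi\le\frac{2\lambda'}\lambda\,m(\lambda/2).
\]

(3) Let $z=\min\{(\lambda-h)_+,\lambda/2\}$, so that $\nabla z=1_\cB\nabla H$ in
$\cR$ and $z=0$ on $S_\lambda$. By \eqref{gradH},
\begin{equation}\label{null}
\int_\cB|\nabla H|^2=\int_\cR\omega\nabla\psi\cdot\nabla z
+\epsilon\oint_{\partial\cR}z\,\partial_\tau\omega\dd s .
\end{equation}
Only the inlet contributes to the last term, which is therefore at most
$C\lambda\sqrt\epsilon$. The second estimate in \eqref{band} now follows from the
Cauchy--Schwarz inequality.

For the first estimate, regard $z$ as a function of $H$, and let $Z$ be its primitive
that vanishes for $h\ge\lambda$. Then $0\le Z\le2M\lambda$, and \eqref{ids} gives
\[
\nabla\cdot(\epsilon z\omega\nabla\psi-Z\bu)
=\epsilon\omega\nabla\psi\cdot\nabla z+\epsilon z\omega^2 .
\]
Integrating over $\cR$, we get
\[
\epsilon\int_\cR\omega\nabla\psi\cdot\nabla z
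\le\epsilon\lambda\sqrt M\int_0^1\omega_b\dd y
+2M\lambda\int_{\Gamma_i\cup\Gamma_o}|\bu\cdot\vec n|\dd s\le CM\lambda .
\]
It remains to insert this into \eqref{null}.
\end{proof}

Fix a smooth nonincreasing function $\chi_1$ equal to $1$ on $(-\infty,1/2]$ and to
$0$ on $[1,\infty)$. Being nonnegative with bounded second derivatives, $\chi_1$ and
$-\chi_1'$ satisfy $|\chi_1'|^2\le C\chi_1$ and $|\chi_1''|^2\le C|\chi_1'|$. Define
\[
\chi=\chi_1(h/\lambda)\,1_\cR,\qquad \rho=-\lambda^{-1}\chi_1'(h/\lambda)\,1_\cR\ge0 .
\]
These functions are smooth across $S_\lambda$ and vanish on $W$. They satisfy
\begin{equation}\label{rho}
\nabla\chi=\rho\nabla H,\qquad
|\nabla\rho|^2\le C\lambda^{-3}\rho\,|\nabla H|^2\,1_\cB .
\end{equation}
For any smooth function $\beta$, \eqref{ids} gives
\begin{equation}\label{K}
K:=\nabla\cdot\big(\chi\nabla\beta(\psi)\big)
=\chi\big(\beta''|\bu|^2+\beta'\omega\big)+\rho\beta'\omega|\bu|^2
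-\epsilon\rho\beta'\,\bu\cdot\nabla\omega .
\end{equation}
If $\beta$ is convex and $0\le\beta'\le1$, every term of $K$ except the last is
nonnegative, and
\begin{equation}\label{circ}
\int_\cR K\le\int_{\Gamma_i\cup\Gamma_o}|\bu|\dd s\le C\sqrt M .
\end{equation}
This is the circulation bound announced in Section 2. It leads to the main estimate.

\begin{lemma}\label{lem-key}
If $\lambda$ is transmitted and $a\ge\sqrt\epsilon$, then
\begin{equation}\label{key}
m(\lambda/2)\le a\lambda+\frac{C\epsilon M^{3/2}}a
+\frac{C\epsilon^2M^3}{a^2\lambda^2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth convex $\beta$ with $\beta=0$ on $(-\infty,a]$, $0\le\beta'\le1$ and
$\beta(s)\ge s-2a$. Since $\psi\le y$ on the inlet, $\beta(\psi)$ and $\beta'(\psi)$
vanish on $\{0\}\times[0,\sqrt\epsilon]$. Consequently
\begin{equation}\label{bdry}
\chi\beta'\omega=\rho\beta'\omega=0\qquad\text{on }\partial\cR .
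\end{equation}

1) \underline{\textbf{The flux beyond $\psi=a$.}}
The field $\chi\nabla^\perp H$ is divergence free in $\cR$, and
$\nabla\psi\cdot\nabla^\perp H=-\bu\cdot\nabla H$. By \eqref{ids},
\[
\nabla\cdot\big(\beta(\psi)\chi\nabla^\perp H
+\epsilon\omega\chi\nabla\beta(\psi)\big)=\epsilon\omega K .
\]
Integrating over $\cR$ and using \eqref{bdry}, we find
\[
\oint_{\partial\cR}\beta(\psi)\chi\dd H=\epsilon\int_\cR\omega K .
\]
The integrand on the left is nonnegative by Lemma \ref{lem-R}(1). Keep only the arc
from $X_{\lambda/2}$ to $E$, on which $\chi=1$. This gives
\begin{equation}\label{step1}
\epsilon\int_\cR\omega K\ge\int_{X_{\lambda/2}}^E(\psi-2a)\dd H
=m(\lambda/2)-a\lambda .
\end{equation}

2) \underline{\textbf{Estimate of $\int\omega K$.}}
By Lemma \ref{lem-amick}, there is $k=CM/a$ such that $0\le\omega\le k/2$ on
$\cR\cap\{\psi\ge a\}$. Outside this set $K$ vanishes. Put $F=k\omega-\omega^2/2$, so
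that $0\le F\le k\omega$ on this set. From \eqref{K},
\[
\int_\cR(k-\omega)K\ge\frac k2\int_\cR\rho\beta'\omega|\bu|^2
-\epsilon\int_\cR\rho\beta'\,\bu\cdot\nabla F .
\]
The field $\beta'(\psi)\bu$ is divergence free. We may therefore integrate the last
term by parts, and by \eqref{bdry} no boundary term appears. Young's inequality and
\eqref{rho} then give
\[
\int_\cR(k-\omega)K
\ge k\int_\cR\beta'\omega\Big(\tfrac12\rho|\bu|^2-\epsilon|\bu||\nabla\rho|\Big)
\ge-\frac{Ck^2\epsilon^2}{\lambda^3}\int_\cB|\nabla H|^2 .
\]
Together with \eqref{circ} and the first estimate in \eqref{band}, this yields
\[
\epsilon\int_\cR\omega K\le C\epsilon k\sqrt M+C\epsilon^2k^2M\lambda^{-2}.
\]
Substituting $k=CM/a$ and using \eqref{step1}, we obtain \eqref{key}.
\end{proof}

\section{Justification of Prandtl's dissipation law}

\subsection{Proof of Theorem \ref{thm2}}

Transmitted levels exist. Indeed $m(\lambda)\le\lambda$, so by Lemma \ref{lem-wall}
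every sufficiently small regular level is transmitted. Let $\Lambda>0$ be the
supremum of the transmitted levels. We claim that $\Lambda\ge cM^{-3/2}$. Since
$M\ge1$, we may assume that $\Lambda\le e_0/10$.

Take a transmitted level $\lambda$ and a regular level $\lambda'>\Lambda$. Apply
Lemma \ref{lem-key} with $a=e_0\sqrt\epsilon/(10\lambda)\ge\sqrt\epsilon$. With
Lemmas \ref{lem-wall} and \ref{lem-R}(2), we get
\[
\frac{e_0}2\sqrt\epsilon\le m(\lambda')\le\frac{2\lambda'}\lambda
\Big(\frac{e_0}{10}\sqrt\epsilon+CM^{3/2}\lambda\sqrt\epsilon+C\epsilon M^3\Big).
\]
Letting $\lambda$ and $\lambda'$ tend to $\Lambda$, we find
\[
\frac{e_0}2\le\frac{e_0}5+CM^{3/2}\Lambda+CM^3\sqrt\epsilon .
\]
Since $M^3\sqrt\epsilon\le\epsilon^{1/2-3/80}$ is small, the claim follows. Thus,
after decreasing $c$, there is a transmitted level with
\begin{equation}\label{level}
cM^{-3/2}\le\lambda\le2M .
\end{equation}
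By Lemmas \ref{lem-sign} and \ref{lem-R}(1), the arc $S_\lambda$ has the required
properties. \qed

\medskip
For the rest of Sections 4 and 5, $\lambda$ is such a level, and $\cR,\cB,\chi,\rho$
are the associated objects.

\subsection{Proof of Theorem \ref{thm1}: the upper bound}

Since $T<3M$, we have $P=m(3M)$. Apply Lemma \ref{lem-R}(2), and then Lemma
\ref{lem-key} with $a=M^{3/2}\sqrt\epsilon$. By \eqref{level},
\[
P\le\frac{6M}\lambda\,m(\lambda/2)
\le6M\Big(a+\frac{C\epsilon M^{3/2}}{a\lambda}
+\frac{C\epsilon^2M^3}{a^2\lambda^3}\Big)
\le CM\big(M^{3/2}\sqrt\epsilon+M^{9/2}\epsilon\big).
\]
As $M^3\sqrt\epsilon\le1$ and $P_0\ge0$, \eqref{DP} gives
$\cD\le P\le CM^{5/2}\sqrt\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm1}: the lower bound}

Now $M\le M_0$, and $C$ may also depend on $M_0$. Write $\delta=\sqrt\epsilon$ and
$\|\omega\|=\|\omega\|_{L^2(\Omega)}$. By \eqref{level}, \eqref{rho} and the second
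estimate in \eqref{band},
\begin{equation}\label{err}
\rho\le C,\qquad\rho^2\le C\chi,\qquad
\int_\Omega|\omega||\nabla\rho|\le C(1+\|\omega\|^2)\le C/\delta ,
\end{equation}
where the last inequality is the upper bound just proved.

1) \underline{\textbf{Kinetic energy in the layer.}}
Take a convex $\beta$ with $0\le\beta'\le1$ and $\beta''\ge1/(5\delta)$ on
$[-2\delta,2\delta]$. After an integration by parts, the integral of the last term of
\eqref{K} is bounded by
\[
C\epsilon\int_\Omega|\omega||\nabla\rho|+C\epsilon\int_0^1\omega_b\dd y\le C .
\]
Hence \eqref{circ} gives $\int_{\{|\psi|\le2\delta\}}\chi|\bu|^2\le C\delta$. By
\eqref{err} and the Cauchy--Schwarz inequality,
\begin{equation}\label{kin}
\int_{\{|\psi|\le2\delta\}}\rho\,\omega|\bu|\le C\delta^{1/2}\|\omega\| .
\end{equation}

2) \underline{\textbf{The layer crosses the rectangle.}}
Let $\phi$ be a smooth cutoff equal to $1$ on $[-\delta,\delta]$ and supported in
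$[-2\delta,2\delta]$, with $|\phi^{(j)}|\le C\delta^{-j}$ for $j\le2$. Let
$\zeta=\zeta(x)$ be smooth, equal to $1$ near $x=0$ and to $0$ near $x=d$. We compute
\[
I=-\int_R\zeta'\,\phi(\psi)\,\partial_y\chi
\]
in two ways.

First, $\partial_y\chi=\rho(\omega u-\epsilon\partial_x\omega)$ by \eqref{gradH}.
Integrating the second term by parts in $x$ and using \eqref{err} and \eqref{kin},
we get
\begin{equation}\label{I1}
|I|\le C\delta^{1/2}\|\omega\|+C\delta(1+\|\omega\|^2).
\end{equation}

Second, $\chi=0$ on the lower side of $R$ and $\phi(\psi)=0$ on its upper side. An
integration by parts in $y$ therefore gives
$I=\int_R\chi\,\phi'(\psi)\,\bu\cdot\nabla\zeta$. At the points of the inlet where
$\phi'(\psi)\ne0$ we have $y>\sqrt\epsilon$. There $\chi=1$ and $\rho=0$, by Lemma
\ref{lem-inlet} and \eqref{level}. The divergence theorem and \eqref{ids} yield
\[
I=-\int_0^{\psi(E)}\phi'(s)\dd s-\int_R\zeta\phi'(\psi)\rho\,\bu\cdot\nabla H
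=1+\epsilon\int_R\omega\,\nabla\cdot\big(\zeta\phi'(\psi)\rho\nabla\psi\big).
\]
Since $\epsilon=\delta^2$, it follows that
\[
|I-1|\le C\delta\int_R|\omega|\big(1+|\omega|+|\nabla\rho|\big)
+C\int_{\{|\psi|\le2\delta\}}\rho\,\omega|\bu|^2 .
\]
By \eqref{err} and \eqref{kin}, this is again bounded by the right side of
\eqref{I1}. Thus
\[
1\le C\delta^{1/2}\|\omega\|+C\delta(1+\|\omega\|^2).
\]
For small $\epsilon$ this forces $\delta\|\omega\|^2\ge c_0$, and so
$\cD\ge\epsilon\|\omega\|^2\ge c_0\sqrt\epsilon$. \qed

\section{Breakdown of the attached limit at a corner}

We now prove Theorem \ref{thm3}, omitting the superscript $\epsilon$. By
\eqref{level}, $\lambda\ge\lambda_*:=cM_0^{-3/2}$. The stream functions are uniformly
Lipschitz, so they converge uniformly to a harmonic function $\Psi$ with
$\bu^E=\nabla^\perp\Psi$. We have $\Psi\ge0$ on $\partial\Omega$, $\Psi=0$ on $W$ and
$\Psi=y$ on $\Gamma_i$. Hence $\Psi>0$ on
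$\Omega':=\Omega\cup(\{0\}\times(0,1))$.

1) \underline{\textbf{Convergence away from the wall.}}
By Lemma \ref{lem-amick}, $\omega$ is bounded on compact subsets of $\Omega'$,
uniformly for small $\epsilon$. Therefore $\bu\to\bu^E$ locally uniformly in
$\Omega$. The interior and boundary gradient estimates for
$\epsilon\Delta\omega=\bu\cdot\nabla\omega$, applied on discs of radius $\epsilon$,
bound $\epsilon\nabla\omega$ on compact subsets of $\Omega'$. By \eqref{gradH}, $h$
is uniformly Lipschitz on such sets. Also $\nabla h\to0$ in distributions, because
$\omega\rightharpoonup0$ locally. With Lemma \ref{lem-inlet}, we conclude that
$h\to0$ locally uniformly in $\Omega'$.

Consequently a compact connected subset of $\Omega'$ that meets the inlet is
disjoint from $S_\lambda$ for small $\epsilon$. It contains an inlet point above
$Y_\lambda$, so it lies in $\overline\cR$. Thus $\chi\to1$ pointwise in $\Omega$.

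2) \underline{\textbf{Circulation and length of the layer.}}
Let $z_0$ be a smooth point of $W$, and let $e$ be the inner unit normal there. Let
$\zeta\ge0$ be a smooth function supported in a small disc about $z_0$. Since
$\chi=0$ on $W$, dominated convergence gives
\begin{align}
\int_\Omega\zeta\,\nabla\cdot(\chi\nabla\psi)
&=-\int_\Omega\chi\nabla\psi\cdot\nabla\zeta
\longrightarrow\int_W\zeta|\bu^E|\dd s,\label{lim1}\\
\int_\Omega\zeta\,e\cdot\nabla\chi^2
&=-\int_\Omega\chi^2\,e\cdot\nabla\zeta
\longrightarrow-\int_W\zeta\,e\cdot\vec n\dd s .\label{lim2}
\end{align}
By \eqref{K} and \eqref{gradH},
\begin{align*}
\nabla\cdot(\chi\nabla\psi)&=\omega\big(\chi+\rho|\bu|^2\big)
-\epsilon\rho\,\bu\cdot\nabla\omega,\\
e\cdot\nabla\chi^2&=2\chi\rho\,\omega\,e\cdot\nabla\psi
+2\epsilon\chi\rho\,e\cdot\nabla^\perp\omega .
\end{align*}
After an integration by parts, the terms containing $\nabla\omega$ contribute
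$O(\epsilon(1+\|\omega\|^2))=O(\sqrt\epsilon)$ to \eqref{lim1} and \eqref{lim2}. This
follows from \eqref{rho}, \eqref{band} and Theorem \ref{thm1}. For the other terms,
note that $\omega\ge0$ wherever $\chi\ne0$, and that
\[
2\chi\rho|\bu|\le\sqrt{\chi\rho}\,\big(\chi+\rho|\bu|^2\big)
\le C\lambda_*^{-1/2}\big(\chi+\rho|\bu|^2\big),
\]
where $C$ depends only on $\chi_1$. Comparing \eqref{lim1} with \eqref{lim2}, we
obtain
\[
-\int_W\zeta\,e\cdot\vec n\dd s\le C\lambda_*^{-1/2}\int_W\zeta|\bu^E|\dd s .
\]
Shrinking the support of $\zeta$ to $z_0$ gives
$|\bu^E(z_0)|\ge c\lambda_*^{1/2}\ge cM_0^{-3/4}$.

3) \underline{\textbf{The corner.}}
Suppose that $W$ has a corner of interior angle less than $\pi$, and let $r$ be the
distance to it. Compare $\Psi$ with the positive homogeneous harmonic function of a
slightly wider sector, still of angle less than $\pi$. This gives
$\Psi\le Cr^{1+\sigma}$ near the corner, for some $\sigma>0$. The boundary gradient
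estimate on discs of radius comparable to $r$ then gives $|\bu^E|\le Cr^\sigma$ on
$W$. This contradicts the lower bound of step 2. \qed

\section{Appendix: the total head on the inlet}

We prove Lemma \ref{lem-inlet}. Recall that $\eta=\epsilon^{1/40}$, so that
$M\le\eta^{-1/2}$. We use the local $W^{2,4}$ estimate at a flat boundary
\cite[Theorem 9.13]{GT} together with Sobolev's embedding. It bounds the
$C^{1,1/2}$ norm of a solution of $\Delta f+b\cdot\nabla f=g$, $|b|\le1$, on a
half-disc of radius $1/2$. The bound is in terms of the suprema of $|f|$ and $|g|$
on the unit half-disc and the $C^{1,1}$ norm of the boundary values on its flat side.

Extend $\psi-\psi(E)$ and $\omega$ oddly across the upper side of $R$. By
\eqref{outlet}, this preserves the equations. By \eqref{gradH} and \eqref{inlet},
\begin{equation}\label{hin}
\partial_yH=\partial_y\big(\tfrac12U(y/\sqrt\epsilon)^2\big)
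-\epsilon\,\partial_x\omega\qquad\text{on }\Gamma_i,
\end{equation}
so it suffices to estimate $\epsilon\partial_x\omega$. Fix $z_0=(0,y_0)$ with
$\eta\sqrt\epsilon\le y_0\le1$. Let $D_r$ be the half-disc in $\{x>0\}$ with center
$z_0$ and radius $r$.

1) \underline{\textbf{The flow points inward near $z_0$.}}
Since $U(Y)\ge c\min\{Y,1\}$, we have $u(z_0)\ge c\eta$ and
$\psi(z_0)\ge c\eta^2\sqrt\epsilon$. Put $r_0=\eta^3\sqrt\epsilon$. Since
$|\nabla\psi|\le\eta^{-1/4}$, the lower bound on $\psi$ persists on $D_{r_0}$ with a
smaller $c$. By Lemma \ref{lem-amick}, $|\omega|\le1/r_0$ on $D_{r_0}$. The second
derivative of $\psi$ along the inlet is also at most $1/r_0$. The rescaled
$C^{1,1/2}$ estimate for $\Delta\psi=\omega$ gives
\[
|\bu(z)-\bu(z_0)|\le C\eta^{-1/4}\big(|z-z_0|/r_0\big)^{1/2}
\qquad\text{on }D_{r_0/2}.
\]
Hence, with $r_1=\eta^3r_0$ and some $c_1>0$,
\[
u\ge c_1\eta,\qquad|v|\le\eta^{-1/4}\qquad\text{on }D_{r_1}.
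\]

2) \underline{\textbf{A barrier.}}
Let $\cL=\bu\cdot\nabla-\epsilon\Delta$ and $f=\omega-\omega_b(y)$. Then $f=0$ on the
inlet, $|f|\le2/r_0$ on $D_{r_1}$, and $\cL f=-v\omega_b'+\epsilon\omega_b''$. Thus
$|\cL f|\le G$ on $D_{r_1}$, where
\[
G=C\eta^{-1/4}\epsilon^{-1}\quad\text{if }y_0\le2\sqrt\epsilon,\qquad
G=0\quad\text{otherwise}.
\]
Put $\mu=\eta^4/\epsilon$ and
\[
w_\pm=\exp\big(\mu(\eta^{-2}x\pm(y-y_0)-r_1)\big).
\]
On $D_{r_1}$, for small $\epsilon$,
\[
\cL w_\pm=\mu w_\pm\big(\eta^{-2}u\pm v-1-\eta^4\big)\ge0 .
\]
Consider the triangle $\{x>0,\ \eta^{-2}x+|y-y_0|<r_1\}\subset D_{r_1}$. On each of
its slanted sides one of $w_\pm$ equals $1$. The maximum principle gives, in this
triangle,
\[
|f|\le\frac{Gx}{c_1\eta}+\frac2{r_0}(w_++w_-).
\]
Since $\mu r_1=\epsilon^{-1/4}$, it follows that
\[
|f|\le CG\epsilon+Cr_0^{-1}\exp(-\epsilon^{-1/4})\qquad\text{on }D_{\epsilon\eta}.
\]
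When $D_{\epsilon\eta}$ is rescaled to unit size, the drift in the equation for $f$
is bounded by $1$. The $C^{1,1/2}$ estimate therefore gives
\begin{equation}\label{dx}
\epsilon|\partial_x\omega(z_0)|\le C\epsilon G/\eta+\epsilon
\le C\eta^{-2}\,1_{\{y_0\le2\sqrt\epsilon\}}+\epsilon .
\end{equation}

3) \underline{\textbf{Conclusion.}}
Integrate \eqref{hin} downward from $E$, where $h=0$, and use \eqref{dx}. For
$\eta\sqrt\epsilon\le y\le1$,
\[
\Big|h(0,y)-\tfrac12\big(1-U(y/\sqrt\epsilon)^2\big)\Big|
\le C\eta^{-2}\sqrt\epsilon\,1_{\{y\le2\sqrt\epsilon\}}+\epsilon .
\]
This proves the first assertion of the lemma. It also shows that
\[
\int_{\eta\sqrt\epsilon}^1hu\dd y
=e_0\sqrt\epsilon+O(\eta\sqrt\epsilon+\eta^{-2}\epsilon).
\]
The interval $0<y<\eta\sqrt\epsilon$ contributes at most
$2M\eta\sqrt\epsilon\le2\eta^{1/2}\sqrt\epsilon$ to $\int hu\dd y$. Finally,
$\epsilon\int_0^1\omega_b|v|\dd y\le\epsilon\sqrt M$. Altogether
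$|P_0-e_0\sqrt\epsilon|\le C\eta^{1/2}\sqrt\epsilon$, and \eqref{P0} follows for
small $\epsilon$. \qed

\end{document}
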